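# Continuum Annulus Amplitudes of the Two-Matrix Model at Large Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuum annulus amplitude with $g$ handles and boundary lengths $\ell_1,\ell_2$ is determined at large $g$ for every critical point $(p,q)$, $p>q\ge2$, of the two-matrix model. The result is a closed expression in modified Bessel functions. It includes the overall constant, has an error smaller by a factor $1/g$, and extends to any number of loops. It is proved from the topological recursion, with no assumption about instantons or resurgence. As consequences, the genus expansion is not Borel summable, and outside the unitary series its growth is not governed by the instanton of least action.

---

Macroscopic loop amplitudes show directly how a noncritical string with $c<1$ depends on the size of its boundaries [1]. Starting from the solution of the two-matrix model in [2], Anazawa, Ishikawa and Itoyama [3] found the planar annulus amplitude of the unitary series $(p,q)=(m+1,m)$,

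$$
w_{0,2}(\ell_1,\ell_2)=\frac{2}{m\pi^2}\,\frac{M\ell_1\ell_2}{\ell_1+\ell_2}\sum_{k=1}^{m-1}\sin^2\frac{k\pi}{m}\;K_{k/m}(M\ell_1)\,K_{1-k/m}(M\ell_2), \tag{1}
$$

where $M^2$ is the cosmological constant. The planar theory has since been extended to more loops [4] and to general $(p,q)$ [5]. Handles can be added one at a time, by the Feynman rules of [6] or by topological recursion [7], but these procedures do not show how the answer depends on their number.

Instanton calculus predicts the form of that dependence [8, 9, 10], once one assumes which saddle points contribute. Sharp theorems exist for Painlevé I [11], for $\psi$-class and $r$-spin intersection numbers [12, 13, 14] and for Weil–Petersson volumes [15]. All of them concern spectral curves with one ramification point. For curves with several, which include the Ising model and all higher unitary models, the best result we know is a factorial upper bound whose exponential rate is not sharp [16]. In this letter we prove the large genus counterpart of eq. (1) for all $(p,q)$. The case $q=2$ is close to [14, 15]; the substance of the result lies in $q\ge3$.

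Let $p>q\ge2$ be coprime and put $\gamma=p/q$. In units $M=1$ the continuum spectral curve is given by Chebyshev polynomials [2, 17],

$$
x=T_q(z),\qquad y=T_p(z),\qquad \omega_{0,2}=B=\frac{dz_1dz_2}{(z_1-z_2)^2}. \tag{2}
$$

For $\chi\equiv2g-2+n>0$ the resolvent correlators obey [7]

$$
\omega_{g,n}(z_1,I)=\sum_{a=1}^{q-1}\mathop{\rm Res}_{z=\cos\frac{\pi a}{q}}\frac{\int_{\bar z}^{z}B(z_1,\cdot)}{2\,(y(z)-y(\bar z))\,dx(z)}\Big[\omega_{g-1,n+1}(z,\bar z,I)+{\sum}'\omega_{h,1+|I_1|}(z,I_1)\,\omega_{g-h,1+|I_2|}(\bar z,I_2)\Big]. \tag{3}
$$

Here $I=\{z_2,\dots,z_n\}$, and $\bar z$ is the other nearby point with $x(\bar z)=x(z)$. The primed sum runs over $h$ and $I_1\sqcup I_2=I$, omitting $\omega_{0,1}$. We take eqs. (2) and (3) as the definition of the continuum theory. With $z_i=\cosh\theta_i$ and $\zeta_i=\cosh q\theta_i$, the loop amplitudes $w_{g,n}$ are defined by

$$
\omega_{g,n}=\prod_{i=1}^n d\zeta_i\int_0^\infty\prod_{i=1}^n d\ell_i\,e^{-\zeta_i\ell_i}\;w_{g,n}(\ell_1,\dots,\ell_n). \tag{4}
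$$

The dependence on $M$ is restored by writing $M^{-(1+\gamma)\chi}w_{g,n}(M\ell_1,\dots,M\ell_n)$.

To state the result we introduce

$$
s_a=\sin\frac{\pi a(p-q)}{q},\qquad {\cal A}=\{1\le a\le q-1:\ ap\equiv\pm1 \bmod q\}. \tag{5}
$$

The set ${\cal A}$ consists of the labels at which $|s_a|$ takes its least value $\sin(\pi/q)$. It has the form $\{a_0,q-a_0\}$, and has a single element only for $q=2$. We also set

$$
A=\frac{2pq}{p^2-q^2}\sin\frac{\pi}{q}\sin\frac{\pi q}{p},\qquad
S=\frac{1}{(2\pi)^{3/2}}\sqrt{\frac{\cot^2(\pi/p)-\cot^2(\pi a_0/q)}{p^2-q^2}}, \tag{6}
$$

$$
\psi_a(\ell;\alpha)=\frac{4}{\pi q}\sum_{k=1}^{q-1}\sin\frac{k\pi}{q}\,\sin\frac{k\pi a}{q}\,\sin\frac{k\alpha}{q}\int_0^\ell d\ell'\,e^{(-1)^a(\ell-\ell')\cos\alpha}\,K_{1-k/q}(\ell'), \tag{7}
$$

and $\psi_a(\ell)=\psi_a(\ell;\pi q/p)$. Our main result is the following.

*For fixed $(p,q)$ and fixed $n\ge1$, as $g\to\infty$,*

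$$
\boxed{\;w_{g,n}(\ell_1,\dots,\ell_n)=S\,\frac{\Gamma(\chi-\frac12)}{A^{\chi}}\Big[\sum_{a\in{\cal A}}({\rm sgn}\,s_a)^n\prod_{i=1}^n\psi_a(\ell_i)+O(1/g)\Big]\;} \tag{8}
$$

*uniformly for $\ell_1,\dots,\ell_n$ in any bounded set.*

The proof is given at the end of the letter. We first look at what the formula says.

For the annulus in the unitary series with $m\ge3$ we have ${\cal A}=\{1,m-1\}$, and eq. (8) becomes

$$
w_{g,2}(\ell_1,\ell_2)=S\,\frac{\Gamma(2g-\frac12)}{A^{2g}}\Big[\psi_+(\ell_1)\psi_+(\ell_2)+\psi_-(\ell_1)\psi_-(\ell_2)+O(1/g)\Big], \tag{9}
$$

where $A=\frac{2m(m+1)}{2m+1}\sin\frac{\pi}{m}\sin\frac{\pi}{m+1}$. The two functions $\psi_+=\psi_1$ and $\psi_-=\psi_{m-1}$ are

$$
\psi_\pm(\ell)=\frac{4}{m\pi}\sum_{k=1}^{m-1}(\pm1)^{k+1}\sin^2\frac{k\pi}{m}\,\sin\frac{k\pi}{m+1}\int_0^\ell d\ell'\,e^{(\pm1)^{m+1}(\mp1)^{2}\,\epsilon_\pm(\ell-\ell')\cos\frac{\pi}{m+1}}K_{1-k/m}(\ell'), \tag{10}
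$$

with $\epsilon_+=1$ and $\epsilon_-=-1$, so that the exponent carries the sign $+$ for $\psi_+$ and $(-1)^m$ for $\psi_-$. Termwise comparison gives $|\psi_-|<\psi_+$, so the leading term of eq. (9) is strictly positive. The planar amplitude (1) couples the two lengths through $1/(\ell_1+\ell_2)$. At large genus this coupling disappears and two factorized terms remain. In the Ising case $m=3$,

$$
A=\frac{6\sqrt6}{7},\qquad S=\frac{\sqrt{2/21}}{(2\pi)^{3/2}},\qquad
\psi_\pm(\ell)=\frac1\pi\int_0^\ell d\ell'\,e^{\pm(\ell-\ell')/\sqrt2}\Big[\frac{K_{2/3}(\ell')}{\sqrt2}\pm K_{1/3}(\ell')\Big]. \tag{11}
$$

For pure gravity only the first term of eq. (9) is present, with $\psi_+=e^{\ell/2}\,{\rm erf}\sqrt{3\ell/2}$ and $S=(2\pi)^{-3/2}/\sqrt{15}$. This value of $S$ is the constant in the Painlevé I asymptotics [11], in the form quoted in eq. (4.30) of [16]. As a second check, $S\to(2\pi)^{-3/2}/\pi$ for $q=2$ and $p\to\infty$. This is the Weil–Petersson constant $1/\sqrt\pi$ of [15], rewritten as the coefficient of $\Gamma(\chi-\frac12)(4\pi^2)^\chi$.

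At each fixed genus the amplitude is built from the same Bessel functions as eq. (1):

$$
w_{g,n}=\sum_{k_1,\dots,k_n=1}^{q-1}P^{(g)}_{k_1\dots k_n}(\ell_1,\dots,\ell_n)\prod_{i=1}^n\ell_iK_{k_i/q}(\ell_i), \tag{12}
$$

where the $P^{(g)}$ are polynomials of degree at most $3g-3+n$. This exact statement is a simple consequence of the graph expansion of [18], as shown below. We have no closed form for these polynomials at finite $g$. Eq. (8) gives the limit of the whole sum.

Let us now compare eq. (8) with the continuum description by ZZ instantons. These sit at the nodes $z=\cos\pi(a/q\pm b/p)$ of the curve, with $1\le a\le q-1$ and $1\le b\le p-1$. Their actions have the moduli [17]

$$
A_{a,b}=\frac{2pq}{p^2-q^2}\Big|\sin\frac{\pi ap}{q}\,\sin\frac{\pi bq}{p}\Big|. \tag{13}
$$

Thus $A=A_{a_0,1}$. For $a_0=1$ the constant $S$ is $2/\pi$ times the normalization $|{\cal N}|T^{1/2}$ in eq. (4.3) of [10]. In the unitary series, eq. (8) therefore turns the instanton prediction into a theorem.

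In general eq. (8) also decides which instantons contribute. The Borel transform $\sum_{g\ge1}w_{g,2}\,t^{2g}/(2g)!$ is holomorphic for $|t|<A$. Whenever $\sum_{a\in{\cal A}}\psi_a(\ell_1)\psi_a(\ell_2)\neq0$, its coefficients are eventually of one sign, and Pringsheim's theorem puts a singularity at $t=A$. The condition holds for all lengths in the unitary series. It holds for almost all lengths in every model, because the sum is real analytic and is a nonzero sum of squares on the diagonal.

The least of the actions (13), however, equals $A\sin(\pi/p)/\sin(\pi q/p)$. This is strictly smaller than $A$ unless $p=q+1$. *Every nonunitary model thus has instantons of action less than $A$, and they produce no singularity in the disc $|t|<A$.* For $q=2$ this agrees with the contour argument of [10] and the numerical study in [19]. For larger $q$ the dominant instanton need not be $(1,1)$. At $(p,q)=(7,5)$, for example, the dominant pair is $(2,1)$ and $(3,1)$.

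In summary, we have obtained the large genus form of the annulus amplitude, and of all $n$-loop amplitudes, at every critical point with $p>q$. The estimate is for fixed $p$, $q$, $n$ and bounded lengths. We make no claim about the limit $c\to1$, or about lengths growing with $g$.

It remains to prove eq. (8). We quote two results: the expansion of $\omega_{g,n}$ in stable graphs [18], and the uniform asymptotics of intersection numbers due to Guo, Yang and Zagier [14]. The plan is to show that graphs with one vertex dominate, as they do for Masur–Veech volumes [12]. The new difficulty is that edges joining neighbouring ramification points can be singular inside the region that matters. Below, $\kappa\ge1$ denotes constants depending only on $p$, $q$, $n$ and the bound on the lengths.

*We begin with the choice of local coordinate.* Near the $a$-th ramification point put $z=\cos((\pi a-\alpha)/q)$. The involution is $\alpha\to-\alpha$, we have $x=(-1)^a\cos\alpha$, and

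$$
(y(z)-y(\bar z))\,dx=-s_a\,d{\cal V}(\alpha),\qquad {\cal V}(\alpha)=2\int_0^\alpha\sin\gamma\alpha'\,\sin\alpha'\,d\alpha'. \tag{14}
$$

The function ${\cal V}$ increases on $[0,\alpha_*]$, where $\alpha_*=\pi/\gamma$. At the end point,

$$
{\cal V}_*\equiv{\cal V}(\alpha_*)=\frac{2\gamma\sin\alpha_*}{\gamma^2-1},\qquad {\cal V}'(\alpha_*)=0,\qquad {\cal V}''(\alpha_*)=-(\gamma^2-1){\cal V}_*.
$$

In particular $A={\cal V}_*\min_a|s_a|$.

Let $\beta=\min(2,3/\gamma)$ and define $v$ by $\alpha=\alpha(v)=\beta\arcsin v$. Write $z_a(v)$ for the corresponding point and $V(v)={\cal V}(\alpha(v))$. The point $\alpha_*$ corresponds to $v_*=\sin(\pi/\beta\gamma)<1$. We claim that for $|v|<1$

$$
V(v)=u_1v^3-\sum_{e\ge2}u_ev^{2e+1},\qquad u_1,u_2>0,\quad u_e\ge0. \tag{15}
$$

If $\gamma\le3/2$, then $V'=16\gamma v^2\,{}_2F_1(\frac12+\gamma,\frac12-\gamma;\frac32;v^2)$, and the claim follows from $-1\le\frac12-\gamma<0$. If $\gamma\ge3/2$, then

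$$
V'=2\beta^2v^2(3-4v^2)\sum_{k\ge0}c_kv^{2k},\qquad c_0=1,\qquad c_{k+1}=\frac{(k+1)^2-\beta^2/4}{(k+1)(k+\frac32)}\,c_k .
$$

Here $0\le c_{k+1}\le c_k$, so $3c_{k+1}-4c_k\le0$, with strict inequality for $k=0$. This proves eq. (15).

*We next state the graph expansion.* The recursion (3) involves only $B$, the involutions and the forms (14). The theorem of [18] therefore applies in the coordinate $v$, and gives

$$
\omega_{g,n}=\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}\sum_{a,\,d}\ \prod_{\rm vertices}\Omega\ \prod_{\rm edges}[v^{2d+1}v'^{\,2d'+1}]E_{aa'}(v,v')\ \prod_{{\rm legs}}[v^{2d+1}]\Lambda_a(z_i;v). \tag{16}
$$

The sum is over connected graphs with $n$ numbered legs. A vertex $i$ has a genus $h_i\ge0$, a valence $n_i$ and a label $a\in\{1,\dots,q-1\}$. We require $\chi_i=2h_i-2+n_i\ge1$ and $\sum_i\chi_i=\chi$. Each half-edge, legs included, carries an integer $d\ge0$. Square brackets extract Taylor or Laurent coefficients, and

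$$
\Lambda_a(z;v)=\int_{z_a(-v)}^{z_a(v)}B(z,\cdot),\qquad
E_{aa'}(v,v')=\int_{-v}^{v}\int_{-v'}^{v'}\Big[B\big(z_a(w),z_{a'}(w')\big)-\frac{\delta_{aa'}\,dw\,dw'}{(w-w')^2}\Big]. \tag{17}
$$

A vertex whose half-edges carry ${\bf d}=(d_1,\dots,d_{n_i})$ has the weight

$$
\Omega=\frac{1}{4s_a^{\chi_i}}\sum_{j\ge0}\frac{(\chi_i+j-1)!}{j!\;u_1^{\chi_i+j}}\sum_{e_1,\dots,e_j\ge2}C_{h_i}({\bf d},e_1,\dots,e_j)\,u_{e_1}\cdots u_{e_j}. \tag{18}
$$

This is the Kontsevich–Witten correlator at the times $t_e=(2e+1)!!\,u_e/3u_1$, with a factor $2$ per half-edge moved into $\Lambda$ and $E$. We have expressed it through the normalized intersection numbers of [14],

$$
C_h(d_1,\dots,d_N)=\frac{4^h\prod_l(2d_l+1)!!}{3^X(X-1)!}\,\langle\tau_{d_1}\cdots\tau_{d_N}\rangle_h,\qquad X=2h-2+N. \tag{19}
$$

They are nonnegative and vanish unless $\sum_l(2d_l+1)=3X$, so all the sums above are finite.

*The legs produce the Bessel functions.* We have $\Lambda_a=d_z\log\frac{z-z_a(v)}{z-z_a(-v)}$. For $z=\cosh\theta$ and $\zeta=\cosh q\theta$, the Chebyshev expansion of $(T_q(z)-T_q(z'))/(z-z')$ gives

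$$
\frac{dz}{z-z'}=\frac{d\zeta}{q\,(\zeta-T_q(z'))}\Big[1+2\sum_{k=1}^{q-1}T_k(z')\frac{\sinh(q-k)\theta}{\sinh q\theta}\Big].
$$

Taking the difference at $z'=z_a(\pm v)$, we find

$$
\Lambda_a=\frac{4\,d\zeta}{q\,(\zeta-(-1)^a\cos\alpha)}\sum_{k=1}^{q-1}\sin\frac{k\pi a}{q}\,\sin\frac{k\alpha}{q}\,\frac{\sinh(q-k)\theta}{\sinh q\theta}. \tag{20}
$$

As used in [3], $\sinh k\theta/\sinh q\theta$ is the Laplace transform of $\pi^{-1}\sin(k\pi/q)K_{k/q}(\ell)$. Hence $\Lambda_a/d\zeta$ is the Laplace transform of the function (7). It follows that $w_{g,n}$ is given by eq. (16) with $\Lambda_a(z_i;v)$ replaced by $\psi_a(\ell_i;\alpha(v))$.

For a power series $F$, write $|F|$ for the series with coefficients replaced by their moduli. Since (7) is entire in $\alpha$, Cauchy's estimate shows that $|\psi_a|(r)$ is bounded for each fixed $r<1$, uniformly for bounded $\ell$.

Eq. (12) also follows at this point. Consider the rational functions of $z$ that vanish at infinity and have poles only at the ramification points, of order at most $2d+1$ and with principal parts odd in $v$. They form a space of dimension $(q-1)(d+1)$. The operator $\partial_\zeta$ raises the order of each such pole by two and preserves the other properties. So the functions $\partial_\zeta^j(\sinh k\theta/\sinh q\theta)$ with $0\le j\le d$ and $1\le k\le q-1$ are a basis. The leg $[v^{2d+1}]\Lambda_a$ is the differential of an element of this space, and its inverse transform is a combination of the $\ell^{j+1}K_{k/q}(\ell)$ with $j\le d$. The dimension constraints at the vertices bound the sum of the $d$'s on the legs by $3g-3+n$.

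*We now estimate the vertices.* Theorem 1 of [14] states that $C_h({\bf d})=1/\pi+O(1/h)$ for tuples obeying the dimension constraint and having all $d_l\ge1$. The implied constant is independent of ${\bf d}$ and of its length. We need the following extension to tuples with $\nu$ zeros, for all $h\ge0$:

$$
0\le C_h({\bf d})\le\kappa,\qquad \Big|C_h({\bf d})-\frac1\pi\Big|\le\kappa\,\frac{1+\nu^2}{h+1}. \tag{21}
$$

For $X\ge2$, the dilaton equation removes an entry $1$ without changing $C_h$. Suppose no entry $1$ is left. The string equation then expresses $C_h({\bf d})$ as a nonnegative combination of numbers $C_h$ with exactly $\nu-1$ zeros, of total weight $(3X-\nu)/(3X-3)$. This weight exceeds $1$ only for $\nu=1,2$, and is never more than $5/3$.

Repeating the two steps, we end at $C_0(0,0,0)=1/3$, at $C_1(1)=1/6$, or at tuples with all entries at least $2$. There are finitely many of the latter in each genus, so the first inequality follows from the theorem. For $h\ge2$ we have $3X-3\ge6h-6$ throughout. The accumulated weight then lies between $1-\nu^2/(6h-6)$ and $(1+1/(3h-3))^2$, which gives the second inequality. For $h\le1$ the second follows from the first.

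Let $D=\sum_l(2d_l+1)$, summed over the half-edges at a vertex. If every $C_h$ obeying the dimension constraint were replaced by $1$, the double sum in eq. (18) would be the binomial expansion of $(\chi_i-1)!\,[v^{-D}]V^{-\chi_i}$. All terms of this expansion are nonnegative by eq. (15). Hence

$$
\Omega=\frac{c}{4}\,\frac{(\chi_i-1)!}{s_a^{\chi_i}}\,[v^{-D}]\,V(v)^{-\chi_i},\qquad 0\le c\le\kappa,\qquad \Big|c-\frac1\pi\Big|\le\frac{\kappa\,n_i^2}{h_i+1}, \tag{22}
$$

where $c$ is a weighted average of the numbers $C_{h_i}$. (If the coefficient vanishes, put $c=1/\pi$.) This step is the reason for our choice of $v$.

Since $V>0$ on $(0,v_*]$, the Laurent series of $V^{-\chi_i}$ converges for $0<|v|\le v_*$. Its coefficients are nonnegative, so

$$
0\le[v^{-D}]V^{-\chi_i}\le r^D\,V(r)^{-\chi_i},\qquad 0<r\le v_*. \tag{23}
$$

For a sharper estimate we use Cauchy's integral on $v=v_*e^{it}$. By eq. (15), with $u_2>0$, we have $|V|>{\cal V}_*$ on this circle except at $\pm v_*$. Near $t=0$,

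$$
\log\frac{V}{{\cal V}_*}=\frac{\sigma^2t^2}{2}+O(t^3),\qquad \sigma^2=(\gamma^2-1)\,v_*^2\,\alpha'(v_*)^2 .
$$

The two saddles contribute equally, because $D\equiv n_i\equiv\chi_i$ mod $2$. Laplace's method, with $e^{iDt}=1+iDt+O(D^2t^2)$, gives uniformly in $D\ge1$

$$
[v^{-D}]V^{-\chi_i}=\frac{2\,v_*^D\,{\cal V}_*^{-\chi_i}}{\sqrt{2\pi\chi_i}\;\sigma}\Big(1+O(D^2/\chi_i)\Big),\qquad
[v^{-D}]V^{-\chi_i}\le\frac{\kappa\,v_*^D\,{\cal V}_*^{-\chi_i}}{\sqrt{\chi_i}} . \tag{24}
$$

The inequality comes from taking the modulus of the integrand.

*We turn to the edges.* For $|v|<1$ we have $|\alpha(v)|\le\alpha(|v|)<\pi$. Thus $(\pi a-\alpha)/q$ stays in the strip $0<{\rm Re}<\pi$, where the cosine is univalent. Consequently $z_a(v)=z_{a'}(v')$ holds only if $\alpha(v)-\alpha(v')=\pi(a-a')$. It follows that $E_{aa}$ is holomorphic in the whole unit bidisc. For $a\ne a'$, the series $|E_{aa'}|(r,r')$ converges whenever $r,r'<1$ and $\alpha(r)+\alpha(r')<\pi$.

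For $\gamma\le2$, and so in the entire unitary series, this condition fails at $r=r'=v_*$. We use instead the following fact. There is an $\eta\in(0,1)$ such that

$$
|E_{aa'}|(r,r')\le\kappa\qquad\text{whenever}\quad r,r'\in[0,v_*]\quad\text{and}\quad V(r)+V(r')\le(1+\eta){\cal V}_*. \tag{25}
$$

The set of such pairs is compact, so it suffices to show that $\alpha(r)+\alpha(r')<\pi$ on it. For $\gamma>2$ this is clear from $\alpha_*<\pi/2$. For $\gamma\le2$, suppose that $\alpha_2\le\alpha_1\le\alpha_*$ and $\alpha_1+\alpha_2\ge\pi$. On $[\pi/2,\alpha_*]$ we have

$$
\frac{d}{d\alpha}\big[{\cal V}(\alpha)+{\cal V}(\pi-\alpha)\big]=4\sin\alpha\,\cos\frac{\gamma\pi}{2}\,\sin\gamma\Big(\alpha-\frac\pi2\Big)\le0 .
$$

Therefore

$$
{\cal V}(\alpha_1)+{\cal V}(\alpha_2)\ge{\cal V}(\alpha_1)+{\cal V}(\pi-\alpha_1)\ge{\cal V}_*+{\cal V}(\pi-\alpha_*).
$$

Any positive $\eta<{\cal V}(\pi-\alpha_*)/{\cal V}_*$ now gives eq. (25).

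*Graphs with one vertex give the leading term.* Such a graph has $j\le g$ loops, a vertex of genus $g-j$ with $\chi_i=\chi$, and $2^jj!$ automorphisms. We have $n+2j\le D$ and $1/(g-j+1)\le(j+1)/(g+1)$. By eqs. (22) and (24),

$$
\Omega=\frac{(\chi-1)!}{2\pi\sqrt{2\pi\chi}\;\sigma}\,(s_a{\cal V}_*)^{-\chi}\,v_*^D\,\Big(1+O(D^3/g)\Big).
$$

Fix $r\in(v_*,1)$, so that $D^3v_*^D\le\kappa r^D$. Summed over $j$ and all the $d$'s, the error terms are bounded by $\kappa g^{-1}e^{|E_{aa}|(r,r)/2}\prod_i|\psi_a|(r)=O(1/g)$. The same bound allows us to extend the sum to $j>g$, since $D>g$ there. In the main term the sums over the $d$'s evaluate every edge and leg at $v_*$, and the sum over $j$ exponentiates. The label $a$ thus contributes

$$
\frac{\Gamma(\chi-\frac12)}{(2\pi)^{3/2}\,(s_a{\cal V}_*)^{\chi}}\Big[\frac{e^{E_{aa}(v_*,v_*)/2}}{\sigma}\prod_{i=1}^n\psi_a(\ell_i)+O(1/g)\Big]. \tag{26}
$$

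The double integral (17) is the logarithm of a ratio of cross-ratios. On the diagonal it gives

$$
e^{E_{aa}(v,v)}=\frac{4v^2\,z_a'(v)\,z_a'(-v)}{(z_a(v)-z_a(-v))^2}.
$$

Inserting $z_a(\pm v_*)=\cos(\pi a/q\mp\pi/p)$, we obtain

$$
\frac{e^{E_{aa}(v_*,v_*)}}{\sigma^2}=\frac{\cot^2(\pi/p)-\cot^2(\pi a/q)}{p^2-q^2}. \tag{27}
$$

Labels outside ${\cal A}$ are exponentially suppressed, and $\chi\equiv n$ mod $2$. The graphs with one vertex therefore add up to the right-hand side of eq. (8).

*Finally we bound the sum $R$ of all graphs with $N\ge2$ vertices.* Number the vertices. The factor $1/|{\rm Aut}\,\Gamma|$ becomes $1/N!$, times $1/j!$ for each $j$-fold edge between distinct vertices, times $1/2^jj!$ for $j$ loops at a vertex. The $\chi_i$ and the valences determine the $h_i$, so we may sum over the $\chi_i$ in place of the $h_i$.

For each $(\chi_1,\dots,\chi_N)$ we shall choose numbers $\lambda_i,\mu_i\in(0,1]$ with $\mu_i+\mu_j\le1+\eta$ for $i\neq j$. Define $r_i\in(0,v_*]$ by $V(r_i)=\mu_i{\cal V}_*$. Bound vertex $i$ by eqs. (22) and (23) at the radius $r_i$. Then multiply it by $\lambda_i^{\,n_i-\chi_i-2}$, which is at least $1$ because $n_i\le\chi_i+2$.

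After summing over the $d$'s, an edge from $i$ to $j$ contributes at most $\kappa\lambda_i\lambda_j$. This follows from eq. (25) for $i\ne j$, and from $v_*<1$ for loops. A leg at $i$ contributes at most $\kappa\lambda_i$. We now sum over labels, edge multiplicities and positions of the legs, dropping all constraints on them. The result is

$$
|R|\le\kappa A^{-\chi}\sum_{N\ge2}\frac1{N!}\sum_{\chi_1+\dots+\chi_N=\chi}e^{\kappa(\sum_i\lambda_i)^2}\prod_{i=1}^N\frac{\kappa\,(\chi_i-1)!}{\lambda_i^{\chi_i+2}\,\mu_i^{\chi_i}} . \tag{28}
$$

Let $\varepsilon>0$ be a small constant, fixed below, and take $\chi\ge\varepsilon^{-2}$. Call a vertex large if $\chi_i\ge\varepsilon\chi$, and small otherwise. Let $L\le1/\varepsilon$ be the number of large vertices, let $J$ be the sum of $\chi_i$ over the small ones, and put $\chi'=\chi-J$. We choose

$$
\text{large:}\quad\lambda_i=1,\ \ \mu_i=\min\Big(1,\frac{(1+\eta)\chi_i}{\chi'}\Big);\qquad
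\text{small:}\quad\lambda_i=\min\Big(1,\frac{\chi_i}{\sqrt J}\Big),\ \ \mu_i=\eta. \tag{29}
$$

The condition on $\mu_i+\mu_j$ is satisfied, and $(\sum_i\lambda_i)^2\le2\varepsilon^{-2}+2J$.

For a small vertex, the inequality $(\chi_i-1)!\le\chi_i^{\chi_i-1}$ gives

$$
\frac{(\chi_i-1)!}{\lambda_i^{\chi_i+2}}\le J\max(\chi_i,\sqrt J)^{\chi_i}\le J\rho^{\chi_i},\qquad \rho=\min(J,\varepsilon\chi).
$$

Selecting which vertices are large turns $1/N!$ into $1/L!N'!$, where $N'=N-L$. There are at most $2^J$ ways to distribute $J$ among $N'$ small vertices, and $\sum_{N'}J^{N'}/N'!\le e^J$. Together with the factor $e^{2\kappa J}$, the small vertices therefore contribute at most $(\kappa_1\rho)^J$, where $\kappa_1$ does not depend on $\varepsilon$.

We now fix $\varepsilon$ so that $e\kappa_1\varepsilon\le\frac12$, and from here on allow $\kappa$ to depend on $\varepsilon$. Since $\chi!/\chi'!\ge(\chi/e)^J$,

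$$
(\kappa_1\rho)^J\,\chi'!\le\chi!\,f_J,\qquad f_J=\Big(\frac{e\kappa_1\rho}{\chi}\Big)^J\le2^{-J},\qquad \sum_{J\ge1}f_J\le\sum_{J\ge1}\frac{e\kappa_1J}{\chi}\,2^{1-J}\le\frac{\kappa}{\chi}, \tag{30}
$$

with $f_0=1$. Three cases remain.

If $L=0$, then $J=\chi$, and the contribution to $|R|$ is at most $\kappa\,2^{-\chi}\chi!\,A^{-\chi}$.

If $L\ge2$, we use $(\chi_i-1)!\le e(\chi_i/e)^{\chi_i}$ and $(\chi'/e)^{\chi'}\le\chi'!$ to obtain

$$
\prod_{\rm large}\frac{(\chi_i-1)!}{\mu_i^{\chi_i}}\le e^L\,\chi'!\prod_{\rm large}\max\Big(\frac{\chi_i}{\chi'},\frac1{1+\eta}\Big)^{\chi_i}\le e^L\,\chi'!\,(1+\eta)^{-\varepsilon\chi}.
$$

The last step holds because some large vertex has $\chi_i\le\chi'/2$. There are at most $\chi^{1/\varepsilon}$ choices of the large $\chi_i$. By eq. (30), the contribution is at most $\kappa\chi^{1/\varepsilon}(1+\eta)^{-\varepsilon\chi}\chi!\,A^{-\chi}$.

If $L=1$, then $J\ge1$, and the large vertex has $\chi_i=\chi'\ge\varepsilon\chi$ and $r_i=v_*$. For this vertex we use the inequality in eq. (24) in place of eq. (23). This replaces $(\chi'-1)!$ by $\kappa(\chi'-1)!/\sqrt{\chi'}\le\kappa\chi^{-3/2}\chi'!$. By eq. (30), the contribution is at most $\kappa\chi^{-5/2}\chi!\,A^{-\chi}$.

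Since $\Gamma(\chi-\frac12)\sim\chi^{-3/2}\chi!$, all three contributions are $O\big(g^{-1}\Gamma(\chi-\frac12)A^{-\chi}\big)$. This completes the proof of eq. (8).
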